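\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{\bf Nonlocal conservation laws, reciprocal transformations and affine Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Lou observed that two different nonlocal conservation laws of the KdV equation give the same Dym equation under reciprocal transformations, and hence an implicit B\"acklund transformation. We determine exactly when this happens for the Drinfeld--Sokolov systems of every affine type. The result holds for every flow with an invertible leading matrix, and for conservation laws and substitutions of any order. Such a system, taken with its eigenfunctions, has exactly one independent nonlocal conservation law for each vertex of the Dynkin diagram. Two conservation laws lead to the same system if and only if they are related by a point transformation coming from a diagram isomorphism. In particular, each of the resulting Dym type systems determines its diagram and its vertex.

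\vskip.3in

Every conservation law of a (1+1)-dimensional system defines a new space variable, and so a reciprocal transformation. Lou \cite{Lou} found that the nonlocal densities $\psi^{-2}$ and $\psi^2$, where $\psi$ is an eigenfunction of the Lax pair, both turn the KdV equation into the Dym equation. He pointed out that such a coincidence conceals a B\"acklund transformation, and he gave one more example, but no criterion. In this letter we find all the coincidences of this kind for the Drinfeld--Sokolov systems, together with all the conservation laws that can take part in them.

Let $\g$ be an affine Kac--Moody algebra, twisted or not, taken without its centre and derivation. Its Chevalley generators are $e_i,f_i,h_i$, $0\le i\le\ell$, and its Cartan matrix is $a_{ij}=\alpha_j(h_i)$. The span $\h$ of the $h_i$ has dimension $\ell$. Up to factors, the only linear relations among the $\alpha_i\in\h^*$ and among the $h_i$ are
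\begin{equation}\label{rel}
\sum_i n_i\alpha_i=0,\qquad \sum_i n_i^\vee h_i=0,
\end{equation}
where $n_i$ and $n_i^\vee$ are positive integers. We use the principal gradation $\deg e_i=-\deg f_i=1$ and put $\Lambda=\sum e_i$.

We need the following standard facts \cite{Kac,DS}. The centralizer $\s$ of $\Lambda$ is abelian and graded, $\s_0=0$, and $\g=\s\oplus[\Lambda,\g]$. When the loop parameter is set equal to $1$, $\s$ is mapped into a Cartan subalgebra. For an $\h$-valued field $u$ there are formal series $T\in\g_{<0}$ and $S\in\s_{<0}$, with components polynomial in $u,u_x,\dots$, such that
\[
L\equiv\partial_x+\Lambda+u=e^{\ad T}(\partial_x+\Lambda+S).
\]
For $\Theta\in\s$ the series $M=e^{\ad T}\Theta$ commutes with $L$. It is the same for every $T$ that brings $L$ to this form, polynomial in $u$ or not.

Take $\Theta=\Theta_1+\dots+\Theta_m$ with $\Theta_k\in\s_k$ and $m\ge2$. Denote the components of $M$ of degrees $0$ and $1$ by $K$ and $\sum b_ie_i$, and put $u=\varphi_x$, $\varphi_n=\partial_x^n\varphi$. We consider the evolution system
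\begin{equation}\label{P}
\varphi_t=K(\varphi_1,\dots,\varphi_m).
\end{equation}
It is the potential form of the modified Drinfeld--Sokolov system. The KdV type systems of \cite{DS} are its images under Miura maps $v=\mu(u)$, and $\varphi$ plays the part of the logarithm of their eigenfunctions. The examples below make this explicit.

If $\varphi_n$ is given weight $n$, then $K$ and $b_i$ are polynomials of weights at most $m$ and $m-1$. The part of $[L,M]=0$ that is linear in $u$ gives
\[
\frac{\partial K}{\partial\varphi_m}=C\equiv(-1)^{m-1}(\ad\Lambda)^{-m}\ad\Theta_m\big|_\h .
\]
Since $\ad\Lambda$ and $\ad\Theta_m$ are commuting semisimple operators, $C$ is diagonalizable. \emph{We assume throughout that $C$ is invertible}, that is, that no nonzero element of $\h$ commutes with $\Theta_m$. Every affine type has infinitely many such flows, since $\Theta_m$ may be $\Lambda$ times a power of the loop parameter.

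The component of degree $1$ of $[L,M]=0$ is $b_{i,x}+\alpha_i(u)b_i=\alpha_i(K)$. This can be written as the conservation laws
\begin{equation}\label{rho}
\rho_{i,t}=(b_i\rho_i)_x,\qquad \rho_i=e^{\alpha_i(\varphi)},\qquad \prod_i\rho_i^{n_i}=1 .
\end{equation}
Taking $t$ and the potential $z$ of one of them as independent variables, we obtain a Dym type system
\begin{equation}\label{Di}
\D_i:\qquad \varphi_t=K-b_i\varphi_1,\qquad \partial_x=\rho_i\partial_z,\qquad dz=\rho_i(dx+b_i\,dt).
\end{equation}

The ingredients are known. The $\rho_i$ are the terms of the affine Toda Hamiltonian, or screening currents \cite{KW,FF}. Reciprocal links to Dym type equations were constructed for KdV, for fifth order equations and for scalar Lax operators in \cite{Kaw,RC,OR}. The action of diagram automorphisms on Drinfeld--Sokolov hierarchies was studied in \cite{LWZZ}. For the Dym equation itself, all local conservation laws and point symmetries were recently described by Koval \cite{Koval}. To our knowledge, two questions have remained open. Are there further conservation laws that could be used in place of the $\rho_i$? When exactly do two conservation laws lead to the same system?

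All functions below are germs of analytic functions of finitely many variables, at an arbitrary point. Let $\A$ consist of the functions of $\varphi,\varphi_1,\dots$, and let $\B_i$ consist of those that may also depend on the potential $z$ of $\rho_i$. The \emph{order} of a function is the largest $n$ for which it depends on $\varphi_n$; functions of $z$ and $\varphi$ have order zero. The total derivatives $D_x,D_t$ act on both algebras, and the kernel of $D_x$ is $\C$. A density $r\in\A$ is conserved if $D_tr=D_xJ$ with $J\in\A$. Let $V$ be the space of conserved densities modulo $D_x\A$, and define $V_i$ in the same way from $\B_i$. Since $r\,dx+J\,dt=(r/\rho_i)\,dz+(J-b_ir)\,dt$, the space $V_i$ consists of the $t$-independent conservation laws of $\D_i$. We call a conservation law \emph{local} if its density and flux depend only on $u,u_x,\dots$.

\head{Theorem 1.} \emph{{\rm(a)} $V=V_{\rm loc}\oplus\C\rho_0\oplus\dots\oplus\C\rho_\ell$, where $V_{\rm loc}$ is the space of local conservation laws.}

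\emph{{\rm(b)} $V_i$ is the direct sum of $V_{\rm loc}$ and the lines spanned by}
\[
z^s\rho_j,\qquad j\ne i,\quad 0\le s\le-a_{ij}.
\]

For the second question, let $r$ be any nonvanishing conserved density, with $dz=r\,dx+J\,dt$. Its \emph{reciprocal system} is (\ref{P}) written for $\varphi,\varphi_1,\dots$ as functions of $z$ and $t$. Let tildes refer to a second system (\ref{P}), possibly with another algebra and another flow, and to a density $\tilde r$ of it. A \emph{substitution} between the two reciprocal systems is a map
\begin{equation}\label{sub}
\tilde z=Z,\qquad \tilde t=\nu t,\qquad \tilde\varphi_n=\Phi_n\quad(n\ge0),
\end{equation}
with constant $\nu\ne0$ and $D_xZ\ne0$, that takes solutions to solutions. We require $Z$ and the components of $\Phi_0,\Phi_1,\dots$ to be functionally independent, so that no constraint is imposed on the image. We do not require invertibility, so maps of Miura type are allowed. Two classes are considered:
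\begin{itemize}
\item[(A)] $r$ and $\tilde r$ are arbitrary, $Z=k_1z+k_2t+f$ with constants $k_1\neq0$ and $k_2$, and $f,\Phi_n\in\A$;
\item[(B)] $r=\rho_i$, $\tilde r=\tilde\rho_j$, and $Z,\Phi_n$ are arbitrary elements of $\B_i$.
\end{itemize}

\head{Theorem 2.} \emph{Every substitution of class {\rm(A)} is induced by a point transformation between the two systems {\rm(\ref{P})}, of the form
\begin{equation}\label{pt}
\tilde x=\kappa x+\kappa't,\qquad \tilde t=\nu t,\qquad \tilde\varphi=\sigma\varphi+{\rm const}.
\end{equation}
Here $\kappa,\kappa'$ are constants, $\sigma$ is linear, $\tilde\alpha_k\circ\sigma=\alpha_{\pi(k)}$, and $\pi$ is an isomorphism of the Dynkin diagrams. The densities are related by $\kappa\tilde r=k_1r+D_xf$. Conversely, a transformation {\rm(\ref{pt})} between the two systems that relates the densities in this way gives an invertible substitution.}

\emph{Every substitution of class {\rm(B)} is the composition of a M\"obius symmetry of $\D_i$, described below, and a substitution of class {\rm(A)} with $\pi(j)=i$.}

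\medskip
The proofs rest on a lemma and on the M\"obius symmetry. The lemma uses the comparison of leading coefficients that is familiar from the symmetry approach to integrability \cite{MSS}. It applies to (\ref{P}) with $\omega=1$ and to $\D_i$ with $\omega=\rho_i^m$.

\head{Lemma.} \emph{Let $w_t=G$ be a system with space variable $y$ and total derivative $D$, and put $w_k=D^kw$. Suppose that $G$ is a polynomial of weight at most $m$ in $w_1,\dots,w_m$, with coefficients analytic in $w$, and that $\partial G/\partial w_m=\omega(w)C$ with a scalar $\omega\ne0$. Then the conserved densities $r(y,w,\dots,w_n)$}

\emph{{\rm(i)} are polynomials of degree at most two in $w_n$, if $n\ge1$;}

\emph{{\rm(ii)} form, for each $n$, a finite-dimensional space modulo total derivatives.}

\medskip\noindent\emph{Proof.} We may take $C$ diagonal. The characteristic $\gamma=\delta r/\delta w$ determines $r$ modulo total derivatives and satisfies $D_t\gamma+G'^\dagger\gamma=0$, where a prime denotes linearization \cite{Olver}. Put $R=\gamma'=\sum_{k\le N}R_kD^k$. Linearizing once more gives
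\begin{equation}\label{R}
D_t(R)+RG'+G'^\dagger R+Q=0,\qquad
Q=\sum_{j+k\le m}(-D)^j\circ\gamma\cdot\frac{\partial^2G}{\partial w_j\partial w_k}\,D^k .
\end{equation}
The map $\mathcal L(X)=XC+(-1)^mCX$ is diagonalizable. Let $\Pi$ be the projection onto its kernel along its image; it commutes with multiplication by $C$.

Let $N\ge1$. The coefficient of $D^{N+m}$ in (\ref{R}) gives $\mathcal L(R_N)=0$. The coefficient of $D^{N+m-1}$ is
\[
\omega\mathcal L(R_{N-1})+(-1)^mm\,\omega C\,DR_N+\cdots .
\]
The omitted terms are linear in $R_N$ and, if $N=1$, in $\gamma$. Their coefficients have order at most one, because $\partial G/\partial w_{m-1}$ has weight at most one. Applying $\Pi$, we obtain
\begin{equation}\label{DR}
DR_N=B_N(R_N)+\delta_{N1}B(\gamma),
\end{equation}
where $B_N$ and $B$ are fixed linear maps with coefficients of order at most one. If $R_N$ had order $p\ge1$, the left side would have order $p+1$ and the right side order at most $p$. So $R_N$ has order zero. Since $R_{2n}=(-1)^n\partial^2r/\partial w_n^2$, this proves (i).

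The constants of $D$ are the complex numbers. By the Wronskian argument, a fixed linear system $DY=AY$ therefore has a finite-dimensional space of solutions. For $N\ge2$ this applies to (\ref{DR}), so it remains to treat characteristics of order at most one.

For these, (\ref{DR}) expresses $DR_1$ linearly through $R_1$ and $\gamma$. We have $\partial R_1/\partial w=\partial(DR_1)/\partial w_1$ and $\partial\gamma/\partial w_1=R_1$, so $D_tR_1$ is also linear in $R_1$ and $\gamma$. The coefficient of $D^{m-1}$ in (\ref{R}) contains $DR_0$ with the invertible factor $(-1)^mm\omega C$. Its other terms are linear in $R_0$, $R_1$, $DR_1$, $D^2R_1$, $D_tR_1$, $\gamma$ and $D\gamma$. Hence $DR_0$ is linear in $R_0,R_1,\gamma,D\gamma$. Finally, $D_t\gamma=R_0G+R_1DG$, so the equation for $\gamma$ expresses $D^m\gamma$ linearly through
\[
Y=(R_0,R_1,\gamma,D\gamma,\dots,D^{m-1}\gamma).
\]
Thus $Y$ satisfies a fixed system $DY=AY$, which proves (ii). $\square$

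\medskip
The M\"obius symmetry comes from the Riccati deformation of $L$ used in \cite{MV,VW}. Fix $i$ and put $\eta=\epsilon\rho_i/(1+\epsilon z)$, so that $\eta_x=\alpha_i(u)\eta-\eta^2$. Then
\[
e^{\eta\ad f_i}L=\partial_x+\Lambda+u-\eta h_i .
\]
By the uniqueness of $M$, replacing $u$ by $u-\eta h_i$ replaces $M$ by $e^{\eta\ad f_i}M$. As $k\alpha_i$ is not a root for $k\ge2$, this changes $K$ into $K-\eta b_ih_i$ and leaves $b_i$ unchanged. It follows that
\begin{equation}\label{Mob}
z\mapsto\frac z{1+\epsilon z},\qquad \varphi\mapsto\varphi-h_i\ln(1+\epsilon z)
\end{equation}
preserves (\ref{P}) together with $z_x=\rho_i$, $z_t=b_i\rho_i$. So do $z\mapsto z+\epsilon$ and $(z,\varphi)\mapsto(e^{2\epsilon}z,\varphi+\epsilon h_i)$. These maps generate the \emph{M\"obius symmetries} of $\D_i$.

Let $\partial_\xi$ denote differentiation with respect to $\varphi$ along $\xi\in\h$. The generators of the M\"obius symmetries are the prolongations to $\B_i$ of
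\[
E=\partial_z,\qquad H=-2z\partial_z-\partial_{h_i},\qquad F=-z^2\partial_z-z\partial_{h_i}.
\]
They commute with $D_x$ and $D_t$, do not raise the order, and satisfy $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=H$. By the Lemma, $V_i$ is a union of finite-dimensional $sl_2$-modules. In particular,
\begin{equation}\label{key}
H\text{ is diagonalizable on }\ker E\subset V_i,\text{ with eigenvalues in }\{0,1,2,\dots\}.
\end{equation}

\medskip\noindent\emph{Proof of Theorem 1.} If $r\in\A$ equals $D_xg$ with $g\in\B_i$, then $Eg$ is constant, so $r\in D_x\A+\C\rho_i$. Hence $V/\C\rho_i$ embeds in $\ker E\subset V_i$, and $H$ acts on it as $-\partial_{h_i}$. The classes in $V$ of bounded order therefore form a finite-dimensional space, and $V$ is the sum of the generalized weight spaces $V_\beta$ of the commuting operators $\partial_\xi$. Note that $\rho_i\ne0$ in $V$, because a nonzero element of $D_x\A$ has positive order.

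If $\beta=\alpha_i$, then $\beta(h_i)=2$, and (\ref{key}) forces $V_\beta=\C\rho_i$. If $\beta$ is none of the $\alpha_i$ and $V_\beta\neq0$, then $V_\beta$ embeds in every $V/\C\rho_i$, so $\beta(h_i)\le0$ for all $i$. Now $\sum n_i^\vee h_i=0$ gives $\beta=0$, and by (\ref{key}) every $\partial_{h_i}$ vanishes on this weight space.

To finish (a), we show that a class $r$ of weight zero is local. Write $\partial_\xi r=D_xg_\xi$ with $g_\xi\in\A$ linear in $\xi$. Then $\Omega(\xi,\xi')=\partial_\xi g_{\xi'}-\partial_{\xi'}g_\xi$ is constant. In $V_i$ the class $r$ is killed by $E$ and $H$, hence also by $F$. So $Fr=D_xf$ with $f\in\B_i$, and applying $E$ gives $Ef=-g_{h_i}+{\rm const}$. If $\alpha_i(\xi)=0$, then $\partial_\xi$ commutes with $D_x$, $E$ and $F$ on $\B_i$, and so $Fg_\xi-\partial_\xi f$ is constant. Applying $E$ to it gives $\Omega(\xi,h_i)=0$. Since $h_i$ and $\ker\alpha_i$ span $\h$, and $i$ is arbitrary, $\Omega=0$.

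Thus $g_\xi=\partial_\xi g$ for some $g\in\A$. Replacing $r$ by $r-D_xg$, we may assume that $\partial_\xi r=0$ for all $\xi$ and that $Ef$ is constant. For the flux $J$, the function $FJ-D_tf$ is constant, and applying $E$ gives $\partial_{h_i}J=0$ for every $i$. This proves (a).

For (b), we first show that $\ker E$ is the image of $V$. If $Er=D_xg$, then $r-D_x\int g\,dz$ lies in $\A$, so we may take $r\in\A$. The $z$-derivative of its flux is a constant $\chi(r)$, so that $D_tr\in\chi(r)\rho_i+D_x\A$. The functional $\chi$ is well defined on $\ker E$, and $\chi(Hr)=-2\chi(r)$ because $H\rho_i=-2\rho_i$. By (\ref{key}), $\chi=0$, so $r$ is a conserved density of (\ref{P}).

The module $V_i$ is generated from $\ker E$ by $F$. This operator kills $V_{\rm loc}$, while $\rho_j$ is a highest weight vector of weight $-a_{ij}$ and $F(z^s\rho_j)=-(s+a_{ij})z^{s+1}\rho_j$. This proves (b). $\square$

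\medskip
We shall need the densities of order zero exactly, and not only modulo total derivatives. They are
\begin{equation}\label{zero}
{\rm const}+\sum_jP_j\rho_j .
\end{equation}
In $\A$ the $P_j$ are constants. In $\B_i$ they are functions of $z$, and $P_j$ is a polynomial of degree at most $-a_{ij}$ for $j\ne i$. To see this, use Theorem 1 to subtract such a sum, leaving a density $r_0$ of order zero whose class is local. In $\A$, each $\partial_\xi r_0$ is a total derivative of order zero, so it vanishes and $r_0$ is constant. In $\B_i$, the total derivatives of order zero are the functions $g(z)\rho_i$, and $Er_0$ is one of them. After subtracting another such function we have $r_0\in\A$, and $\chi=0$ returns us to the first case.

\medskip\noindent\emph{Proof of Theorem 2.} We identify functions of the tilded variables with their pullbacks under (\ref{sub}). By the chain rule,
\[
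\tilde D_x=pD_x,\qquad \tilde D_t=\nu^{-1}D_t+qD_x,\qquad p=\tilde r/D_xZ,
\]
where $p$ and $q$ lie in $\A$ for class (A) and in $\B_i$ for class (B).

\emph{Step 1: $p$ and $q$ are constant.} Let $\tilde c_1,\dots,\tilde c_{\tilde\ell}$ be the eigenvalues of $\tilde C$, and put
\[
\mathcal N=\prod_b\big(\tilde D_t-\tilde c_b\tilde D_x^{\tilde m}\big).
\]
In the tilded variables each factor raises the order by at most $\tilde m$ and multiplies the gradient with respect to the top variable by $\tilde C-\tilde c_b$. The product of these matrices is zero, so $\mathcal N$ raises the tilded order by at most $\tilde\ell\tilde m-1$. Also $\Phi_n=(pD_x)^n\Phi_0$ has order at most $n+d$, with $d$ independent of $n$. Therefore, for a function $g$ of the $\tilde\varphi_n$, the order of $\mathcal N^kg$ in the original variables is at most $k(\tilde\ell\tilde m-1)+{\rm const}$.

Since the $\Phi_n$ are independent, we can choose $g$ of order larger than those of $p$ and $q$. On such functions each factor raises the original order by at most $\max(m,\tilde m)$ and multiplies the top gradient by
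\[
\nu^{-1}C\ \ (m>\tilde m),\qquad -\tilde c_bp^{\tilde m}\ \ (m<\tilde m),\qquad \nu^{-1}C-\tilde c_bp^m\ \ (m=\tilde m).
\]
Unless $m=\tilde m$ and $p$ is constant, none of these matrices has an identically zero determinant. The order of $\mathcal N^kg$ is then at least $k\tilde\ell\tilde m$, a contradiction. So $p=\kappa^{-1}$ is constant, and $[\tilde D_x,\tilde D_t]=0$ gives $D_xq=0$. This yields $\tilde x=\kappa x+\kappa't$ and $\kappa\tilde r=D_xZ$. It also shows that every conserved density of the second system pulls back to a conserved density.

\emph{Step 2: $\tilde\varphi$ has order zero.} Suppose that its order is $n\ge1$. By part (i) of the Lemma, every $\tilde\rho_k$ is a polynomial in $\varphi_n$. Since $\prod\tilde\rho_k^{\tilde n_k}=1$ with positive exponents, all these polynomials have degree zero. Then $\tilde\varphi$ does not depend on $\varphi_n$, a contradiction.

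In class (B) it follows that $D_xZ=\kappa\tilde\rho_j$ has order zero. So $Z=Z(z)$ and $\kappa\tilde\rho_j=Z'\rho_i$.

\emph{Step 3: the vertices correspond.} Each $\tilde\rho_k$ now has the form (\ref{zero}). It is a Laurent polynomial in the exponentials $\rho_l$, and it is invertible among Laurent polynomials because $\prod\tilde\rho_k^{\tilde n_k}=1$. Hence it is a monomial. By functional independence it is not constant, so
\[
\tilde\rho_k=P_k\rho_{\pi(k)} .
\]
In class (A) the $P_k$ are constants. In class (B) we have $\pi(j)=i$, and the $P_k$ are functions of $z$.

The map $\pi$ is injective, for otherwise a ratio $\tilde\rho_k/\tilde\rho_l$ would be a constant or a function of $Z$. The product relation gives
\begin{equation}\label{npi}
\sum_k\tilde n_k\alpha_{\pi(k)}=0,\qquad \prod_kP_k^{\tilde n_k}=1 .
\end{equation}
By (\ref{rel}), any $\ell$ of the $\alpha_l$ are linearly independent, so $\pi$ is bijective. In class (A) we have thus reached the form (\ref{pt}), except that we must still compare the Cartan matrices.

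\emph{Step 4: class {\rm(B)} reduces to class {\rm(A)}.} For $k\ne j$ and $0\le s\le-\tilde a_{jk}$, the density $\tilde z^s\tilde\rho_k=Z^sP_k\rho_{\pi(k)}$ is conserved. By (\ref{zero}), the linearly independent functions $Z^sP_k$ are polynomials of degree at most $-a_{i\pi(k)}$. So $-\tilde a_{jk}\le-a_{i\pi(k)}$. On the other hand, (\ref{rel}) and (\ref{npi}) give $\sum_k\tilde n_k\tilde a_{jk}=0=\sum_k\tilde n_ka_{i\pi(k)}$, and the terms with $k=j$ agree. Hence
\begin{equation}\label{row}
\tilde a_{jk}=a_{i\pi(k)}\quad\text{for all }k .
\end{equation}

Choose $k$ with $N=-\tilde a_{jk}\ge1$. The function $Z=(ZP_k)/P_k$ is rational; write it as $Z_1/Z_2$ in lowest terms. Both $P_k$ and $P_kZ_1^N/Z_2^N$ are polynomials of degree at most $N$. So $Z_2^N$ divides $P_k$, and $Z_1,Z_2$ have degree at most one. After composition with a M\"obius symmetry we may therefore assume that $Z=z$. All the $P_k$ are then polynomials, and (\ref{npi}) makes them constant. The substitution is now of class (A).

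\emph{Step 5: $\pi$ is a diagram isomorphism.} In class (A), take any $j$, put $i=\pi(j)$, and let $z$ now be the potential of $\rho_i$. The function $\tilde z=\kappa P_jz$ satisfies $\tilde D_x\tilde z=\tilde\rho_j$, so $\tilde D_t\tilde z-\tilde b_j\tilde\rho_j$ is constant. This constant is also $\rho_i$ times a function of $u,u_x,\dots$, so it is zero. We thus have a substitution of class (B) from $\D_i$ to $\tilde\D_j$, and (\ref{row}) holds for every $j$.

For the converse, the relation $\kappa\tilde r=k_1r+D_xf$ implies that the closed forms $d\tilde z$ and $k_1dz+df$ differ by a constant multiple of $dt$. Together with (\ref{pt}), this gives the required invertible substitution. $\square$

\medskip
A diagram automorphism fixes $\Lambda$, so it takes the system (\ref{P}) for $\Theta$ to the one for $\sigma\Theta$. If $\s_m$ is one-dimensional, then $\sigma\Theta_m$ is proportional to $\Theta_m$, and the factor is absorbed by rescaling $t$. A term ${\rm const}\cdot\Lambda$ is absorbed by $\kappa'$. We obtain the following statement.

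\head{Corollary.} \emph{The system $\D_i$ determines the affine Dynkin diagram and the vertex $i$ up to isomorphism. If $\Theta=\Theta_m+{\rm const}\cdot\Lambda$ and $\dim\s_m=1$, then $\rho_i$ and $\rho_j$ lead to the same system if and only if a diagram automorphism takes $i$ to $j$.}

\medskip
For such flows, all the $\rho_i$ give one system precisely in type $A_\ell^{(1)}$. In types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ they give $3$, $5$ and $9$ different systems. The B\"acklund transformations that arise from coincidences become explicit as well. Up to linear changes of $x$ and $t$, they are
\begin{equation}\label{BT}
v=\mu(u),\qquad \tilde v=\mu(\sigma u).
\end{equation}
The construction gives nothing in types $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $A_{2\ell}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, whose diagrams have no symmetry.

Consider first the KdV equation $v_t+v_{xxx}+6vv_x=0$ with the Lax pair of \cite{Lou},
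\[
\psi_{xx}=(\lambda-v)\psi,\qquad \psi_t=v_x\psi-2(v+2\lambda)\psi_x .
\]
With $\psi=e^\phi$ and $v=\lambda-\phi_{xx}-\phi_x^2$, these equations reduce to
\[
\phi_t=-\phi_{xxx}+2\phi_x^3-6\lambda\phi_x .
\]
This is (\ref{P}) of type $A_1^{(1)}$, with $\rho_0=\psi^{-2}$ and $\rho_1=\psi^2$. By Theorem 1, Lou's two conservation laws are the only ones beyond the local conservation laws of the modified equation. Both give $\rho_t+\rho^3\rho_{zzz}=0$, because $\phi\mapsto-\phi$ exchanges the two vertices. The transformation (\ref{BT}) is the Darboux transformation $\tilde v=v+2(\ln\psi)_{xx}$. The same conclusions hold for every higher KdV equation. Part (b) of Theorem 1 recovers the known densities $\rho^{-2},z\rho^{-2},z^2\rho^{-2}$ of the Dym equation (compare \cite{Koval}).

Next, take the Gelfand--Dickey flow $\mathcal M_t=[(\mathcal M^{m/n})_+,\mathcal M]$ for a scalar operator $\mathcal M$ of order $n$, with $m\geq2$ prime to $n$. Its type is $A_{n-1}^{(1)}$. Let $W_k$ be the Wronskian of the first $k$ of $n$ independent eigenfunctions with eigenvalue $\lambda$, normalized so that $W_0=W_n=1$. The nonlocal conservation laws are spanned by
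\[
\rho_0=W_1W_{n-1},\qquad \rho_k=\frac{W_{k-1}W_{k+1}}{W_k^2}\quad(1\le k<n).
\]
The rotation of the diagram is conjugation by $\Lambda$ and preserves all flows. So these $n$ conservation laws lead to a single $(n-1)$-component Dym type system. The rotation acts in (\ref{BT}) by cyclically permuting the factors of
\[
\mathcal M-\lambda=(\partial_x-y_n)\cdots(\partial_x-y_1),\qquad y_k=\big(\ln(W_k/W_{k-1})\big)_x ,
\]
which is the B\"acklund transformation of \cite{Adler}.

The coincidence fails for the Sawada--Kotera and Kaup--Kupershmidt equations. They share the modified equation \cite{FG} of type $A_2^{(2)}$, whose potential form is
\[
\phi_t=\phi_5+5\phi_2\phi_3-5\phi_1^2\phi_3-5\phi_1\phi_2^2+\phi_1^5 .
\]
The nonlocal densities are $e^\phi$ and $e^{-2\phi}$. In terms of $\rho=\rho_i$, the system $\D_i$ is $\rho_t=\rho^2b_{i,z}$, and these two densities give respectively
\begin{align*}
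\rho_t&=\rho^5\rho_{5z}+5\rho^4\rho_z\rho_{4z}+10\rho^4\rho_{zz}\rho_{zzz},\\
\rho_t&=\rho^5\rho_{5z}+5\rho^4\rho_z\rho_{4z}+\tfrac52\rho^4\rho_{zz}\rho_{zzz}+\tfrac{15}4\rho^3\rho_z^2\rho_{zzz}.
\end{align*}
Equations of this kind go back to \cite{Kaw,RC}. By Theorem 2, no substitution of class (B), of any order, takes either one to the other.

In summary, the nonlocal conservation laws of a Drinfeld--Sokolov system with its eigenfunctions correspond to the vertices of the affine Dynkin diagram. Different conservation laws give the same reciprocal system only through a symmetry of the diagram, and these symmetries account for all the B\"acklund transformations obtained in this way. We have not treated flows with singular $C$, densities of (\ref{P}) that depend explicitly on $x$ or $t$, or eigenfunctions taken at several spectral values at once. The last case contains the second example of \cite{Lou}, which involves two spectral values when it is rewritten in terms of the KdV equation.

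{\small
\begin{thebibliography}{99}
\bibitem{Lou} S. Y. Lou, Nonlocal conservation laws and related B\"acklund transformations via reciprocal transformations, arXiv:1402.7231.
\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985) 1975.
\bibitem{KW} B. A. Kupershmidt and G. Wilson, Conservation laws and symmetries of generalized sine-Gordon equations, Commun. Math. Phys. 81 (1981) 189.
\bibitem{FF} B. Feigin and E. Frenkel, Kac--Moody groups and integrability of soliton equations, Invent. Math. 120 (1995) 379.
\bibitem{Kaw} S. Kawamoto, An exact transformation from the Harry Dym equation to the modified KdV equation, J. Phys. Soc. Japan 54 (1985) 2055.
\bibitem{RC} C. Rogers and S. Carillo, On reciprocal properties of the Caudrey--Dodd--Gibbon and Kaup--Kupershmidt hierarchies, Phys. Scripta 36 (1987) 865.
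\bibitem{OR} W. Oevel and C. Rogers, Gauge transformations and reciprocal links in 2+1 dimensions, Rev. Math. Phys. 5 (1993) 299.
\bibitem{LWZZ} S.-Q. Liu, C.-Z. Wu, Y. Zhang and X. Zhou, Drinfeld--Sokolov hierarchies and diagram automorphisms of affine Kac--Moody algebras, arXiv:1811.10137.
\bibitem{Koval} S. D. Koval, Point symmetries, Lie reductions and conservation laws of Harry Dym equation, arXiv:2612.25677.
\bibitem{MSS} A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, The symmetry approach to classification of integrable equations, in \emph{What Is Integrability?}, Springer, 1991.
\bibitem{Olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.
\bibitem{MV} E. Mukhin and A. Varchenko, Miura opers and critical points of master functions, Cent. Eur. J. Math. 3 (2005) 155.
\bibitem{VW} A. Varchenko and D. Wright, Critical points of master functions and integrable hierarchies, arXiv:1207.2274.
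\bibitem{Adler} M. Adler, On the B\"acklund transformation for the Gel'fand--Dickey equations, Commun. Math. Phys. 80 (1981) 517.
\bibitem{FG} A. P. Fordy and J. Gibbons, Some remarkable nonlinear transformations, Phys. Lett. A 75 (1980) 325.
\end{thebibliography}
}
\end{document}
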